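\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dr}{\overline{\rho}}
\newcommand{\PhiC}{\Phi_{\mathrm{Cat}}}
\newcommand{\PhiS}{\Phi_{\mathrm{Shi}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\nextlive}{nextlive}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\title{Short proofs of the bijections for Shi and Catalan faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
In 2020, Levear encoded the faces of the $m$-Catalan and $m$-Shi arrangements by decorated trees, and deduced a bijective proof of the formula of Athanasiadis for the number of $k$-dimensional Shi faces. We give short, self-contained proofs of these theorems for all $m$ and $k$. A point becomes a tree when each coordinate is attached to the nearest hyperplane below it, and a tree becomes a point after one depth-first traversal. Applied to periodic forests on $\Z$, the same two steps send the Shi faces directly to marked labeled forests. This proves the formula of Athanasiadis bijectively in little more than a page, without using the Catalan arrangement.

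\tableofcontents

\section{Introduction}

Finitely many affine hyperplanes in $\R^n$ form a \emph{hyperplane arrangement}, and they cut the space into relatively open polyhedra, its faces. For the Shi and Catalan arrangements, the faces of top dimension have been encoded by trees, paths and parking functions in several ways \cite{Sta96,AL99,Ber18,FWZ20}. Levear \cite{Lev21} extended one of these encodings to faces of every dimension. The purpose of this paper is to prove Levear's theorems by a shorter argument. We first fix the terminology.

\subsection{Hyperplane arrangements}
Fix integers $m,n\ge1$. Write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. The \emph{$m$-Catalan arrangement} consists of the hyperplanes
\[
x_i-x_j=s\qquad (i\ne j,\ s\in[0,m]).
\]
Removing those with $s=m$ and $i>j$ leaves the \emph{$m$-Shi arrangement}
\[
x_i-x_j=s\qquad (i<j,\ s\in[-m+1,m]),
\]
introduced for $m=1$ in \cite{Shi86}. We usually drop the prefix $m$.

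\subsection{Faces}
Two points belong to the same \emph{face} if $x_i-x_j-s$ has the same sign ($-$, $0$ or $+$) at both, for every hyperplane $x_i-x_j=s$ of the arrangement. The $n$-dimensional faces are the \emph{regions}. A face is open in the intersection of the hyperplanes containing it, and so has the same dimension as that intersection. Athanasiadis counted the Shi faces by the finite field method, and asked for a bijective explanation.

\begin{theorem}[{\cite[\S8.2]{Ath96}}]\label{thm:ath}
For $k\in[n]$, the $m$-Shi arrangement has
\[
\binom nk\sum_{i=0}^{n-k}(-1)^i\binom{n-k}{i}\bigl(m(n-i)+1\bigr)^{n-1}
\]
faces of dimension $k$.
\end{theorem}

\subsection{Main results}
We prove the three main theorems of \cite{Lev21}, numbered 2.13, 2.22 and 5.2 in the arXiv version. Theorem~\ref{thm:cat} matches Catalan faces with decorated trees, and Theorem~\ref{thm:shi} matches Shi faces with a subfamily of these trees. In both cases the map is exactly Levear's. Theorem~\ref{thm:fun} matches this subfamily with the marked functions counted in Theorem~\ref{thm:ath}; here our map is a different one. The only result we quote in the proofs is the Pr\"ufer code.

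We know of two earlier proofs of the tree bijections. Levear proves injectivity by an induction over the vertices, once for each arrangement, and proves Catalan surjectivity by analyzing an algorithm that grows the tree. Bernardi \cite{Ber25} treats a larger class of arrangements, and relies on his bijection for the regions of transitive arrangements \cite[Thm.~8.8]{Ber18}. Here a single lemma (Lemma~\ref{lem:edges}) says that the edges of the tree determine the face. It replaces both inductions and the analysis of the algorithm. Existence, dimension and Shi surjectivity are all read off one explicit point.

Several ideas are borrowed. The order on the vertices of a tree, and the sorting of the numbers $p_i+s$, are those of \cite{Ber18,Lev21}. Levear also constructs a point from a tree, using geometrically decreasing weights, and the extremal choice in Section~\ref{sec:shisurj} is Levear's. For regions, Fu, Wang and Zhu \cite{FWZ20} choose parents by a nearest-hyperplane rule, and compare two Catalan regions by a minimal counterexample. Section~\ref{sec:forest} extends a mirror image of their Shi rule to all faces. The periodic indexing used there is the usual one for affine permutations.

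\section{Bijections from faces to trees}

This section states the two tree bijections. They are proved in Sections~\ref{sec:cat} and~\ref{sec:shi}.

\subsection{Result for the \texorpdfstring{$m$}{m}-Catalan arrangement}
In an \emph{$(m+1)$-ary tree}, every vertex is either a \emph{leaf}, with no children, or a \emph{node}, with $m+1$ children of \emph{ranks} $0,\dots,m$ from left to right. We write $(A,s)$ for the child of rank $s$ of the node $A$. An edge is \emph{internal} if its child is a node, and its rank is the rank of that child.

\begin{definition}
A \emph{decorated tree} is an $(m+1)$-ary tree whose nodes are labeled by the blocks of a set partition of $[n]$, and in which some internal edges are \emph{dashed}. The child of a dashed edge must have positive rank, and all siblings to its right must be leaves. Such a child is \emph{captive}, and the leaves to its right are \emph{dead}. All other nodes are \emph{free}, and all vertices other than dead leaves are \emph{live}.
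\end{definition}

We identify nodes with their labels, and let $v_T(i)$ be the node of $T$ containing $i$. The \emph{drift} $\dr(v)$ of a vertex is the sum of the ranks along the path from the root to $v$. We traverse $T$ depth first: we \emph{visit} a vertex, and then traverse the subtrees of its children from right to left. The total order $\prec_T$ sorts the vertices by increasing drift, and breaks ties by order of visit. Finally, $\nextlive(v)$ is the first live vertex $w$ with $v\preceq_T w$.

\begin{theorem}\label{thm:cat}
Let $T$ be a decorated tree. Impose the following conditions on $p\in\R^n$, for all $i,j\in[n]$ and $s\in[1,m]$, where $B=v_T(i)$ and $A=v_T(j)$:
\begin{enumerate}
\item[(C1)] $p_i\le p_j\iff B\preceq_T A$;
\item[(C2)] $p_i<p_j+s\iff B\prec_T(A,s)$;
\item[(C3)] $p_i=p_j+s\iff B=\nextlive(A,s)$ and a path of dashed edges leads from $A$ to $B$.
\end{enumerate}
The solutions form one $m$-Catalan face $\PhiC(T)$, whose dimension is the number of free nodes of $T$. The map $\PhiC$ is a bijection from decorated trees to $m$-Catalan faces.
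\end{theorem}

\begin{example}\label{ex:tree}
Take $m=2$ and $n=5$. Let the nodes of $T$ form the path $\{2,4\},\{1\},\{3\},\{5\}$, starting at the root. Give its edges ranks $1,1,2$, and dash the first two. Then $\PhiC(T)$ is the two-dimensional face
\[
x_2=x_4,\qquad x_1=x_2+1,\qquad x_3=x_1+1,\qquad x_5>x_3+2 .
\]
\end{example}

\subsection{Result for the \texorpdfstring{$m$}{m}-Shi arrangement}
An internal edge from $A$ to its child $B$ is a \emph{descent} if $\max A>\min B$. A decorated tree has \emph{Shi type} if each of its internal edges of rank $m$ is a descent.

\begin{theorem}\label{thm:shi}
Let $T$ have Shi type. Impose \textup{(C1)} for all $i,j$, and impose \textup{(C2)} and \textup{(C3)} whenever $s<m$ or $i<j$. The solutions form one $m$-Shi face $\PhiS(T)$, whose dimension is the number of free nodes of $T$. The map $\PhiS$ is a bijection from trees of Shi type to $m$-Shi faces.
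\end{theorem}

\section{Proof that \texorpdfstring{$\PhiC$}{the Catalan map} is a bijection}\label{sec:cat}

We write down a point $p^T$ for each tree, read a tree $T(p)$ off each point, and show that $T(p)$ determines the face of $p$.

\begin{definition}
The \emph{blocks} of $p\in\R^n$ are the maximal sets of indices on which $p$ is constant, and $p_A$ is the value on the block $A$. A \emph{slot} is a pair $(A,s)$ with $A$ a block and $s\in[0,m]$. It has \emph{rank} $s$ and \emph{height} $p_A+s$. The \emph{list} of $p$ is the sequence of all slots by increasing height, with slots of equal height taken by decreasing rank.
\end{definition}

Two ranks differ by at most $m$. So the blocks, the list and the equalities between heights depend only on the Catalan face of $p$.

\subsection{Existence, uniqueness, and dimension}\label{sec:point}
Let $T$ be a decorated tree. A node has at most one captive child, so the dashed edges divide the nodes into paths, which we call \emph{strands}. Each strand begins with a free node, and the drift increases strictly along it. A captive node is the first node visited after its parent, so the strands are visited one after another. Number them $1,2,\dots$ in this order, and let $\varphi(A)$ be the number of the strand containing $A$. Define $p=p^T$ by giving all coordinates in the node $A$ the value
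\begin{equation}\label{eq:point}
p_A=\dr(A)+\frac{\varphi(A)}{n+1}.
\end{equation}
The two terms are the integer and fractional parts of $p_A$. Therefore
\begin{equation}\label{eq:strand}
p_B-p_A\in\Z\iff A\text{ and }B\text{ lie in the same strand}.
\end{equation}
In particular, distinct nodes have distinct values. So the blocks of $p$ are the nodes of $T$, and the slots of $p$ are the non-root vertices of $T$.

\begin{lemma}\label{lem:order}
The list of $p^T$ is sorted by $\prec_T$. In the order $\prec_T$, each node $B$ is immediately followed by $(B,0)$.
\end{lemma}

\begin{proof}
The drift of a slot is the integer part of its height, so the two orders agree on slots of different drifts. Let $(A,s)$ and $(C,t)$ be distinct slots of equal drift. Then $A\ne C$, and we may assume that $A$ is visited before $C$. We show that $(A,s)$ comes first in both orders.

If $A$ is not an ancestor of $C$, then the whole subtree of $A$ is visited before $C$. If it is an ancestor, then the path from $A$ to $C$ starts with an edge of rank at most $s$, because the drifts are equal. In both cases $(A,s)$ is visited no later than $C$, and so $(A,s)\prec_T(C,t)$.

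On the other hand $\varphi(A)\le\varphi(C)$, so $p_A+s\le p_C+t$. If equality holds, then $C$ comes after $A$ in the same strand, so $\dr(C)>\dr(A)$ and $s>t$. Thus $(A,s)$ is also first in the list.

Finally, $B$ and $(B,0)$ have the same drift, and every vertex visited between them has a larger drift.
\end{proof}

\begin{proposition}\label{prop:point}
The point $p=p^T$ satisfies \textup{(C1)--(C3)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:order}, for $s\ge1$ we have
\begin{align*}
p_B\le p_A&\iff (B,0)\preceq_T(A,0)\iff B\preceq_T A,\\
p_B<p_A+s&\iff (B,0)\prec_T(A,s)\iff B\prec_T(A,s).
\end{align*}
These are (C1) and (C2).

A slot $(C,t)$ is dead exactly when the strand of $C$ contains a node $D$ with $0<\dr(D)-\dr(C)<t$. By \eqref{eq:strand}, this says that some later slot of the same height has positive rank. Hence $\nextlive(A,s)$ is the last slot of positive rank at height $p_A+s$.

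If $p_B=p_A+s$, then this slot immediately precedes $(B,0)$, so it is $B$. By \eqref{eq:strand}, a dashed path leads from $A$ to $B$. Conversely, suppose that this slot is a node $B$ in the strand of $A$. Slots of equal height have equal drift, so $\dr(B)=\dr(A)+s$, and \eqref{eq:point} gives $p_B=p_A+s$. This is (C3).
\end{proof}

Conditions (C1)--(C3) prescribe one sign for each Catalan hyperplane. So their solution set is the face containing $p^T$. By \eqref{eq:strand}, the intersection of the Catalan hyperplanes through $p^T$ is given by the equations
\begin{equation}\label{eq:span}
\begin{aligned}
x_i&=x_j&&\text{for $i,j$ in the same node},\\
x_i&=x_j+s&&\text{for $i\in B$, $j\in A$, where $B=(A,s)$ is captive}.
\end{aligned}
\end{equation}
They leave one parameter for each strand, that is, for each free node.

\subsection{Proof that \texorpdfstring{$\PhiC$}{the map} is injective}
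For $p\in\R^n$ we define a tree $T(p)$ whose nodes are the blocks of $p$. The root is the block of least value. Every other block $B$ is the child of rank $s$ of $A$, where $(A,s)$ is the slot immediately before $(B,0)$ in the list. This edge is dashed if $p_B=p_A+s$; otherwise $p_B>p_A+s$. The unused slots are the leaves.

This is a decorated tree. Indeed, distinct blocks use distinct slots, and a parent has a smaller value than its child. If $B=(A,s)$ is captive, then $s>0$. Moreover, for $t>s$ the slot $(B,t-s)$ has the same height as $(A,t)$ and comes later. So the slot following $(A,t)$ has positive rank, and $(A,t)$ is a leaf.

By Lemma~\ref{lem:order} and \eqref{eq:strand}, we have $T(p^T)=T$. Since $T(p)$ depends only on the Catalan face of $p$, the map $\PhiC$ is injective.

\begin{example}
For $m=2$ and $p=(1,0,2,0,4.5)$, the list begins as follows, with bars separating different heights:
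\[
(24,0)\mid(24,1),(1,0)\mid(24,2),(1,1),(3,0)\mid(1,2),(3,1)\mid(3,2)\mid(5,0).
\]
Here $24$ stands for $\{2,4\}$. Thus $T(p)$ is the tree of Example~\ref{ex:tree}.
\end{example}

\subsection{Proof that \texorpdfstring{$\PhiC$}{the map} is surjective}

\begin{lemma}\label{lem:edges}
Let $p$ and $q$ have the same blocks. Suppose that
\[
\sgn(p_B-p_A-s)=\sgn(q_B-q_A-s)
\]
whenever $B$ is the child of rank $s$ of $A$ in $T(p)$ or in $T(q)$. Then $p$ and $q$ lie in the same Catalan face.
\end{lemma}

\begin{proof}
For blocks $B,C$ and $t\in[-m,m]$, call $(B,C,t)$ \emph{bad} if $x_B-x_C-t$ has different signs at $p$ and $q$. Suppose that there is a bad triple, and choose one with $p_B+q_B+p_C+q_C$ minimal. Clearly $B\ne C$. Passing to $(C,B,-t)$ if necessary, we may assume $t\ge0$. The two signs are not both negative, so after exchanging $p$ and $q$ we may also assume $p_B\ge p_C+t$.

Then $(C,t)$ comes before $(B,0)$ in the list of $p$. So $B$ is a child $(A,s)$ in $T(p)$, and $p_C+t\le p_A+s\le p_B$. Write
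\[
x_B-x_C-t=(x_B-x_A-s)+\bigl(x_A-x_C-(t-s)\bigr).
\]
Both summands are nonnegative at $p$, and the first has the same sign at $q$ as at $p$. If the second did too, so would the sum. Since $|t-s|\le m$, the triple $(A,C,t-s)$ is therefore bad. But $p_A<p_B$ and $q_A\le q_B-s\le q_B$, contradicting minimality.
\end{proof}

Given $p$, let $T=T(p)$ and $q=p^T$. Then $T(q)=T(p)$. At both points, the sign in Lemma~\ref{lem:edges} is zero for dashed edges and positive for the others. So $p\in\PhiC(T)$, and Theorem~\ref{thm:cat} is proved.

\section{Proof that \texorpdfstring{$\PhiS$}{the Shi map} is a bijection}\label{sec:shi}

By the definition of a descent, a decorated tree has Shi type if and only if
\begin{equation}\label{eq:type}
\parbox{.8\textwidth}{for every non-root node $B=(A,s)$, there are $i\in B$ and $j\in A$ such that $x_i-x_j=s$ is a Shi hyperplane.}
\end{equation}

\subsection{Existence, uniqueness, and dimension}
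Let $T$ have Shi type. The conditions in Theorem~\ref{thm:shi} prescribe one sign for each Shi hyperplane, and $p^T$ satisfies them. So they define the Shi face containing $p^T$. All hyperplanes $x_i=x_j$ are Shi hyperplanes. Together with \eqref{eq:type}, this shows that the Shi hyperplanes through $p^T$ already imply the equations \eqref{eq:span}. Hence $\PhiS(T)$ and $\PhiC(T)$ have the same dimension.

\subsection{Proof that \texorpdfstring{$\PhiS$}{the map} is injective}
Suppose that $T$ and $T'$ have Shi type, and that $p^T$ and $p^{T'}$ lie in the same Shi face. These points have the same blocks, and by \eqref{eq:type} they satisfy the hypothesis of Lemma~\ref{lem:edges}. So they lie in the same Catalan face, and $T=T'$.

\subsection{Proof that \texorpdfstring{$\PhiS$}{the map} is surjective}\label{sec:shisurj}
Given a Shi face, choose a point $p$ in it that maximizes
\[
N(p)=\#\{(i,j): p_i<p_j+m\}.
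\]
The Shi face is a union of Catalan faces, and $N$ is constant on each of them. By Theorem~\ref{thm:cat} we may therefore take $p=p^T$ for a decorated tree $T$. It suffices to show that $T$ has Shi type.

Suppose that $B=(A,m)$ is a node and $\max A<\min B$. Let $Q$ consist of $A$ and the nodes before it in its strand. Let $P$ consist of $B$ and the nodes after it in its strand. Since $B$ is the first node visited after $A$, either $Q\cup P$ is a strand, or $Q$ and $P$ are strands with consecutive numbers.

Define $q$ by \eqref{eq:point}, but with $\varphi$ replaced by $\varphi(A)-\frac12$ on $P$. The integer parts do not change. Neither does any comparison between fractional parts, except between a node of $P$ and a node of $Q$. For such a pair the integer parts differ by at least $m$, and by exactly $m$ only for the pair $B,A$.

The sign of $x_i-x_j-s$ depends on the fractional parts only when the integer parts differ by exactly $s$. So the only Catalan signs that change are those of $x_i-x_j-m$ with $i\in B$ and $j\in A$, which go from nonnegative to negative. These are not Shi hyperplanes, because $i>j$. Thus $q$ lies in the same Shi face and $N(q)>N(p)$, a contradiction. Theorem~\ref{thm:shi} is proved.

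\section{Bijections from \texorpdfstring{$m$}{m}-Shi faces to marked functions}

\subsection{Result for the \texorpdfstring{$m$}{m}-Shi arrangement}
For $k\in[n]$, consider the following four sets.
\begin{itemize}
\item $\mathcal T_k$: the trees of Shi type with $k$ free nodes.
\item $\mathcal U_k$: the $(m+1)$-ary trees with $n$ nodes, labeled bijectively by $[n]$, in which labels decrease along internal edges of rank $m$, and $n-k$ nodes are marked. Each marked node must have a node among its children of rank less than $m$.
\item $\mathcal V_k$: the rooted forests on $[n]$ with edges colored by $[0,m-1]$ and with $n-k$ marked vertices. Each marked vertex must have a child.
\item $\mathcal W_k$: the pairs $(f,S)$ with $f:[n-1]\to[mn+1]$, $S\subseteq[n]$ and $|S|=n-k$, such that the image of $f$ meets $[(j-1)m+1,jm]$ for every $j\in S$.
\end{itemize}
Joining the roots to a new vertex $n+1$, by edges of color $0$, turns $\mathcal V_k$ into the set of marked Cayley $m$-foliages of \cite{Lev21}.

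\begin{theorem}\label{thm:fun}
The $k$-dimensional $m$-Shi faces are in explicit bijection with each of $\mathcal T_k$, $\mathcal U_k$, $\mathcal V_k$ and $\mathcal W_k$.
\end{theorem}

For $\mathcal T_k$ this is Theorem~\ref{thm:shi}. The remaining three bijections do not use Sections~\ref{sec:cat} and~\ref{sec:shi}.

\subsection{Bijection from faces to \texorpdfstring{$\mathcal V_k$}{forests}}\label{sec:forest}
Extend each $p\in\R^n$ to a sequence $(p_a)_{a\in\Z}$ by the rule $p_{a-n}=p_a+1$. For $i\neq j$ in $[n]$, the condition $0<i-(j-ns)<mn$ means $s\in[1,m]$ if $i<j$, and $s\in[0,m-1]$ if $i>j$. Hence the Shi hyperplanes are exactly the equations $x_a=x_b$ with $|a-b|<mn$ and $a\not\equiv b \pmod n$. In other words,
\begin{equation}\label{eq:band}
\text{the Shi face of $p$ is specified by the signs of $p_a-p_b$ for $|a-b|<mn$.}
\end{equation}

We extend forests in the same way. If $i$ has parent $j$ through an edge of color $c$, let $\pi(i)$ be the integer congruent to $j$ modulo $n$ with $cn<i-\pi(i)<(c+1)n$. Then extend $\pi$ and the marks by translation. This identifies the marked colored forests on $[n]$ with \emph{periodic forests}. These are the rooted forests on $\Z$, invariant under translation by $n$ together with their marks, in which the parent map satisfies $a-mn<\pi(a)<a$ and every marked vertex has a child.

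Given $p$, call $b$ a \emph{candidate} for $a$ if $a-mn<b<a$ and $p_b\le p_a$. Define $F(p)$ as follows.
\begin{itemize}
\item If $a$ has no candidate, it is a root. Otherwise $\pi(a)$ is the candidate $b$ with the largest value $p_b$, ties being won by the largest $b$.
\item A vertex is marked if it has a child with the same value as itself.
\end{itemize}
In a chain $a,\pi(a),\pi(\pi(a)),\dots$ the indices decrease and the values do not increase. So no two terms are congruent modulo $n$, and the chain ends at a root. Thus $F(p)$ is a periodic forest. By \eqref{eq:band}, it depends only on the Shi face of $p$.

\begin{proposition}
The map $F$ is a bijection from the $k$-dimensional Shi faces to $\mathcal V_k$.
\end{proposition}

\begin{proof}
\emph{Injectivity.} Suppose that $a<a'$ are children of $c$ and $p_a=p_c$. Then $a$ is a candidate for $a'$ and beats $c$, which is absurd. So for a child $a$ of $c$, we have $p_a=p_c$ if $c$ is marked and $a$ is its largest child, and $p_a>p_c$ otherwise.

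We now recover the sign of $p_a-p_b$ from $F(p)$ for $|a-b|<mn$, by induction on the sum of the depths of $a$ and $b$. We may assume $b<a$. If $a$ is a root, then $p_b>p_a$. Otherwise let $c=\pi(a)$. Then $|b-c|<mn$, so we know how $p_b$ compares with $p_c$.
\begin{itemize}
\item If $p_b>p_c$, then $b$ is not a candidate for $a$, so $p_b>p_a$.
\item If $p_b<p_c$, then $p_b<p_a$.
\item If $p_b=p_c$, then the sign is that of $p_a-p_c$, found above.
\end{itemize}
By \eqref{eq:band}, the forest determines the face.

\emph{Surjectivity.} Take a periodic forest from $\mathcal V_k$. Traverse it depth first, taking the roots, and the children of each vertex, in decreasing order. Assign values $p_a$, up to an additive constant, by the following rule: the value rises by $1/k$ in the step after an unmarked vertex, and stays the same in the step after a marked vertex.

The trees with roots in $[n]$ contain one vertex of each residue class, and the traversal consists of their successive translates by $-n$. So $a-n$ is visited $n$ steps after $a$, and $k$ of these steps are rises. Hence $p_{a-n}=p_a+1$, and $p$ is a point of $\R^n$. The traversal has two properties.
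\begin{enumerate}
\item[(i)] A marked vertex is followed by its largest child. So if two vertices have the same value, the later one descends from the earlier one through such edges, and is the larger integer.
\item[(ii)] A vertex visited strictly between $\pi(a)$ and $a$ lies in the subtree of a larger sibling of $a$, and so exceeds $a$. Likewise, a vertex visited before a root $a$ exceeds $a$.
\end{enumerate}
Let $b$ be a candidate for $a$. By (i), $b$ is visited before $a$. By (ii), $a$ is not a root, and $b$ is visited no later than $\pi(a)$. So $p_b\le p_{\pi(a)}$, and by (i) equality forces $b\le\pi(a)$. Since $\pi(a)$ is itself a candidate for every non-root $a$, the forest $F(p)$ has the given roots and parents. It also has the given marks, because the value rises right after each unmarked vertex.

\emph{Dimension.} By (i), the Shi equations satisfied by this $p$ all follow from the Shi equations $x_a=x_c$ with $c$ marked and $a$ its largest child. Up to translation there are $n-k$ of these. They are independent, since they correspond to distinct edges of a forest on $[n]$. So the face has dimension $k$.
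\end{proof}

\subsection{Bijections from \texorpdfstring{$\mathcal U_k$ to $\mathcal V_k$ to $\mathcal W_k$}{U to V to W}}
These two steps are classical, and we take them as in \cite[\S5]{Lev21}.

In a tree of $\mathcal U_k$, the internal edges of rank $m$ divide the nodes into decreasing chains. The members of the chain starting at the root become the roots of the forest. For $c<m$, the members of the chain starting at $(j,c)$ become the children of $j$ with color $c$. A decreasing chain is determined by its set of members, so the construction is reversible. The conditions on marks correspond, and we obtain a bijection $\mathcal U_k\to\mathcal V_k$.

The \emph{Pr\"ufer code} of a tree on $[n+1]$ is obtained by $n-1$ times deleting the smallest vertex of degree one and recording its neighbor. This is a bijection onto $[n+1]^{n-1}$. The vertex $n+1$ is never deleted, and a vertex of degree $d$ is recorded $d-1$ times \cite{Pru18}.

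Apply this to a forest of $\mathcal V_k$ with its roots joined to $n+1$. If the neighbor is $j\in[n]$ and the deleted edge has color $c$, record $(j-1)m+c+1$. If the neighbor is $n+1$, record $mn+1$. No color is lost, since the surviving edge contains $n+1$. So colored forests correspond bijectively to functions $f:[n-1]\to[mn+1]$, and $j$ has a child exactly when the image of $f$ meets $[(j-1)m+1,jm]$. Letting $S$ be the set of marked vertices gives a bijection $\mathcal V_k\to\mathcal W_k$. Theorem~\ref{thm:fun} is proved.

\begin{example}
For $m=2$ and $p=(1,0,2,0,4.5)$, the vertex $2$ is a root, and $\pi(4)=2$, $\pi(1)=-1$, $\pi(3)=-4$, $\pi(5)=-2$. The forest is the path $2,4,1,3,5$ with edge colors $0,0,1,1$. Its marked function is $f=(6,2,7,3)$ with $S=\{1,2,4\}$.
\end{example}

\section{Enumerative corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:ath}]
We count $\mathcal W_k$. There are $\binom nk$ choices for $S$. For any $i$ elements $j$ of $S$, exactly $(m(n-i)+1)^{n-1}$ functions avoid all of their intervals $[(j-1)m+1,jm]$. Inclusion-exclusion gives the formula.
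\end{proof}

The generating functions and the Catalan formula in \cite[\S6]{Lev21} use only the statements of Theorems~\ref{thm:cat} and~\ref{thm:fun}, so their derivations apply unchanged.

\section{Conclusions and questions}

\subsection{Structure of the faces}
By Section~\ref{sec:forest}, adding a mark to a forest gives a Shi face of one dimension less. It would be interesting to describe the whole closure order on faces in terms of periodic forests.

\subsection{Other hyperplane arrangements}
The proof in Section~\ref{sec:shi} applies to any arrangement obtained from the $m$-Catalan arrangement by deleting hyperplanes with $s=m$, with condition \eqref{eq:type} in place of Shi type. These arrangements belong to the strongly transitive class of \cite{Ber25}. We have not extended the argument to that whole class. In particular, our use of blocks requires the hyperplanes $x_i=x_j$, which the semiorder arrangement lacks.

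\end{document}
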